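\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title[Monochromatic cliques with empty intersection]
{A Ramsey type theorem for \\ cliques of sets with empty intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove (Theorem~\ref{thm:ramsey}) that if $t\geq 3$, $k\leq(1-1/t-\eps)n$
and $n$ is large, then every coloring of the pairs of $k$-subsets of $[n]$,
with a fixed number of colors, has a monochromatic clique of $t$ sets with no
common element. The constant $1-1/t$ is best possible. For $t=3$ this answers
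(Corollary~\ref{cor:HHR}) the question of Holmsen, Hru\v{s}\'{a}k and
Rold\'{a}n-Pensado, who asked about $n=2k-1$. The conclusion was previously
known for $n\geq 2k+1$. The proof combines Dold's theorem for a deleted join
with actions of solvable groups and a partite construction.
\end{abstract}

\maketitle

\section{Introduction}

Colorings of the $k$-element subsets of $[n]$ are a classical subject of
topological combinatorics. The theorems of Lov\'{a}sz \cite{Lov} and of Alon,
Frankl and Lov\'{a}sz \cite{AFL} find pairwise disjoint sets of the same color
as soon as $n$ exceeds the obvious lower bound by a constant depending only on
the number of sets and of colors, see \cite{Mat} for an exposition. Much less
is known when the colors are given to \emph{pairs} of sets.

A basic question of this kind is due to Holmsen, Hru\v{s}\'{a}k and
Rold\'{a}n-Pensado, see \cite{Ara, HMPSZ}. Let $n=2k-1$, with $k$ large, and
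color the edges of the complete graph on $\binom{[n]}{k}$ red and blue. Must
there be a monochromatic triangle $ABC$ with $A\cap B\cap C=\emptyset$? A
version in which the ratio $k/n$ and the size of the clique are parameters is
recorded in \cite[Problem~2]{HMPSZ}. Heath, McCourt, Parker, Schwieder and
Zerbib \cite{HMPSZ} found such a triangle when $n\geq 7k/3$ and $k\geq 12$, and
Araujo \cite{Ara} improved this to $n\geq 2k+1$. Both results need $k/n<1/2$.

\medskip
We show (Corollary~\ref{cor:HHR}) that the answer is positive, and that the
threshold for the ratio $k/n$ is in fact $2/3$. Above this value any three
$k$-sets have a common element. More generally
(Theorem~\ref{thm:ramsey} and Proposition~\ref{prop:sharp}), for cliques of any
size $t\geq 3$ and for any number $r\geq2$ of colors the threshold is $1-1/t$.
If one asks that no element belong to more than $m$ of the $t$ sets, where
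$2\leq m<t$, then it is $m/t$.

\medskip
The proof is organized around the notion of a ``frame''
(Definition~\ref{dfn:frame}). A frame offers $t$ sets to each vertex of a large
complete graph, in such a way that $t$ vertices which make different choices
obtain sets with empty intersection. Theorem~\ref{thm:frame} provides a frame
of almost optimal density in which the color of an edge does not depend on the
choices made by its endpoints. Ramsey's theorem then finishes the proof.

Several ideas are borrowed. Merging the orbits of a solvable group step by step
is the method of K\v{r}\'{\i}\v{z} \cite{Kriz}, and P\'{a}lv\"{o}lgyi
\cite{Pal} showed that K\v{r}\'{\i}\v{z}'s Euclidean Ramsey theorem holds on
spheres of nearly minimal radius. Our Proposition~\ref{prop:solvable} is a
combinatorial form of this statement, written in a language close to that of
Leader, Russell and Walters \cite{LRW}. We claim no novelty for it, or for the
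lemmas that lead to it, but we include full proofs of the form that we need.
Enlarging a configuration so that it lies in an orbit of a solvable group is
also a known device of Euclidean Ramsey theory, see \cite{Beh}. Treating the
edges of the complete graph one at a time comes from the partite construction
of Ne\v{s}et\v{r}il and R\"{o}dl \cite{NR}. What we add is a solvable
embedding of ordered pairs with arbitrarily small loss
(Proposition~\ref{prop:embedding}) and a partite construction which almost
preserves the density of the sets (Section~\ref{sec:partite}).

\medskip
The paper is arranged as follows. Section~\ref{sec:frames} contains the
construction of homogeneous frames. In Section~\ref{sec:ramsey} we deduce the
Ramsey type theorem and compare it with the earlier results. In
Section~\ref{sec:sharp} we show that the threshold cannot be improved. The
Appendix recalls the facts from equivariant topology that are used.

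\section{Existence of homogeneous frames}\label{sec:frames}

\subsection{Preliminary definitions}

Fix $t\geq 2$. Let $L=[t]\cup\{*\}$, where $*$ is a blank letter. The symmetric
group $S_t$ acts on $L$, fixing $*$, and diagonally on $L^2$. It acts
transitively on
\[
X=X_t=\{(a,b)\in[t]^2 : a\neq b\}\subset L^2 .
\]

\begin{dfn}\label{dfn:frame}
Let $R\geq2$. We call the elements of $[R]$ \emph{hosts}. A \emph{frame} of
length $N$ is a family of maps $\Phi_i:L\to L^N$, $i\in[R]$, such that every
coordinate $x\in[N]$ is of one of the following two kinds.
\begin{enumerate}
\item \emph{Active}: there is $\pi_x\in S_t$ with $\Phi_i(a)_x=\pi_x(a)$ for
all $i$ and $a$.
\item \emph{Passive}: $\Phi_i(a)_x$ does not depend on $a$, and it equals $*$
for all but at most two hosts $i$.
\end{enumerate}
It is an \emph{$\eps$-frame} if at most $\eps N$ coordinates are passive.
\end{dfn}

\begin{dfn}\label{dfn:template}
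Let a finite group $\Gamma$ act on a finite set $Y$. A \emph{$\Gamma$-template}
on a finite nonempty index set $\Omega$ is a map
$\lambda=(\lambda_\omega)_{\omega\in\Omega}:Y\to Y^\Omega$ in which each
coordinate $\lambda_\omega$ is either \emph{active}, that is, of the form
$y\mapsto\gamma y$ with $\gamma\in\Gamma$, or \emph{passive}, that is,
constant. Its \emph{length} is $|\Omega|$. It is an \emph{$\eps$-template} if
at most $\eps|\Omega|$ coordinates are passive.
\end{dfn}

\begin{dfn}\label{dfn:forcible}
An equivalence relation $E$ on $Y$ is \emph{$\Gamma$-forcible} if for all
$r\geq1$ and $\eps>0$ there is $N$ with the following property. For every
$f:Y^N\to[r]$ there is an $\eps$-template $\lambda:Y\to Y^N$ such that
$f\circ\lambda$ is constant on each class of $E$.
\end{dfn}

The equality relation is forcible, with $N=1$. Templates can be composed. If
$\lambda^1,\dots,\lambda^M$ are $\eps$-templates of length $N$ and $\mu$ is a
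$\delta$-template of length $M$, then
\begin{equation}\label{eq:compose}
y\mapsto\big(\lambda^1(\mu_1(y)),\dots,\lambda^M(\mu_M(y))\big)
\end{equation}
is an $(\eps+\delta)$-template of length $MN$.

\subsection{The main theorem}

\begin{thm}\label{thm:frame}
For all $t,R\geq 2$, $r\geq1$ and $\eps>0$ there is $N$ with the following
property. Given any colorings $f_{ij}:L^N\times L^N\to[r]$, $1\leq i<j\leq R$,
there is an $\eps$-frame $\Phi$ of length $N$ such that, for each $i<j$, the
color
\[
f_{ij}\big(\Phi_i(a),\Phi_j(b)\big)
\]
is the same for all $(a,b)\in X$.
\end{thm}

\begin{proof}[Outline of the proof]
In Section~\ref{sec:product} we show that a forcible relation can be forced in
many coordinates at once. Section~\ref{sec:shift} contains the topological
step. It is used in Section~\ref{sec:solvable} to show that the orbit relation
of a solvable group is forcible. The group $S_t$ is not solvable for $t\geq5$,
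but in Section~\ref{sec:pairs} we place $X$ in one orbit of a solvable group at
the cost of few passive coordinates. This handles one pair of hosts, and in
Section~\ref{sec:partite} the proof is completed by induction on the number of
pairs.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsection{Products of templates}\label{sec:product}

\begin{lemma}\label{lem:product}
Let $E$ be $\Gamma$-forcible. For all $M$, $r$ and $\eps>0$ there is $N$ such
that for every $f:(Y^N)^M\to[r]$ there are $\eps$-templates
$\lambda^1,\dots,\lambda^M$ of length $N$ for which
$f(\lambda^1(y_1),\dots,\lambda^M(y_M))$ depends only on the $E$-classes of
$y_1,\dots,y_M$.
\end{lemma}

\begin{proof}
We first allow different lengths. Choose $N_1,\dots,N_M$ in this order, so that
$N_i$ satisfies Definition~\ref{dfn:forcible} for $\eps$ and for $r^{e_i}$
colors, where $e_i=|Y|^{N_1+\dots+N_{i-1}+M-i}$. Given
$f:Y^{N_1}\times\dots\times Y^{N_M}\to[r]$, choose the templates in the order
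$\lambda^M,\dots,\lambda^1$. To obtain $\lambda^i$, color $w\in Y^{N_i}$ by the
function
\begin{multline*}
(w_1,\dots,w_{i-1},y_{i+1},\dots,y_M)\\
\mapsto f\big(w_1,\dots,w_{i-1},w,\lambda^{i+1}(y_{i+1}),\dots,
\lambda^M(y_M)\big).
\end{multline*}
Then $f(\lambda^1(y_1),\dots,\lambda^M(y_M))$ does not change when a single
$y_i$ is replaced by an equivalent element, which gives the conclusion.

To make the lengths equal, let $N$ be a common multiple of the $N_i$, and
restrict $f$ to those words whose $i$-th block consists of $N/N_i$ copies of
a word of length $N_i$. Repeating a template does not change its proportion of
passive coordinates.
\end{proof}

\subsection{A shift lemma for the deleted join}\label{sec:shift}

For $p=2$ the next lemma is a weak form of Lov\'{a}sz's theorem. The essential
point is that $s$ does not depend on $k$. The iterated down-sets in the proof
are those used for arc graphs in \cite{PR}, and the use of the deleted join
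follows \cite[Chapter~6]{Mat}.

\begin{lemma}\label{lem:shift}
For every prime $p$ and every $r$ there is $s=s(p,r)$ with the following
property. Let $k\geq1$, and let $c$ be an $r$-coloring of the ordered
$(p-1)$-tuples of pairwise disjoint $k$-subsets of $[pk+s]$. Then there are
pairwise disjoint $k$-sets $A_0,\dots,A_{p-1}$ with
\[
c(A_0,\dots,A_{p-2})=c(A_1,\dots,A_{p-1}).
\]
\end{lemma}

\begin{proof}
Let $Q_0$ be the set $[r]$, regarded as an antichain, and let $Q_{i+1}$ be the
family of down-sets of $Q_i$, ordered by inclusion. Put $Q=Q_{p-1}$,
$s=|Q|^p$ and $M=pk+s$.

\medskip
\textbf{Step 1.} For $0\leq i\leq p-1$ we define $\varphi_i(U)\in Q_i$ for the
tuples $U=(U_1,\dots,U_{p-1})$ of pairwise disjoint subsets of $[M]$ with at
least $k$ elements each, whose first $p-1-i$ members have exactly $k$ elements.
Let $\varphi_0=c$. Let $\varphi_{i+1}(U)$ be the down-set generated by the
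elements $\varphi_i(U')$, where $U'$ is obtained from $U$ by replacing
$U_{p-1-i}$ with one of its $k$-subsets. By induction, $\varphi_i$ is
order-preserving in its last $i$ arguments. Write $\varphi=\varphi_{p-1}$.

\medskip
\textbf{Step 2.} Suppose that $U_0,\dots,U_{p-1}$ are pairwise disjoint, of
size at least $k$, and that
$\varphi(U_0,\dots,U_{p-2})=\varphi(U_1,\dots,U_{p-1})$. We show that the
required sets exist. By downward induction on $i$ we find $k$-sets
$A_j\subseteq U_j$, $0\leq j\leq p-1-i$, such that
\begin{multline}\label{eq:descent}
\varphi_i(A_0,\dots,A_{p-2-i},U_{p-1-i},\dots,U_{p-2})\\
\leq\varphi_i(A_1,\dots,A_{p-1-i},U_{p-i},\dots,U_{p-1}).
\end{multline}
For $i=p-1$ any $A_0$ will do. Let $i\geq1$. The down-set on the left of
\eqref{eq:descent} contains
$\varphi_{i-1}(A_0,\dots,A_{p-1-i},U_{p-i},\dots,U_{p-2})$. So this element
belongs to the down-set on the right, and lies below one of its generators.
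This provides $A_{p-i}\subseteq U_{p-i}$ and gives \eqref{eq:descent} for
$i-1$. For $i=0$ the inequality is an equality, since $Q_0$ is an antichain.

\medskip
\textbf{Step 3.} Suppose that no tuple as in Step~2 exists. Let $P$ be the
poset of nonempty faces $(U_i)_{i\in\Z_p}$ of the $p$-fold deleted join of the
simplex on $[M]$ (see the Appendix). Consider the following three posets.
\begin{enumerate}
\item $T_1\subseteq P$ consists of the faces with $|U_i|<k$ for all $i$.
\item $T_2$ consists of the nonempty proper subsets of $\Z_p$, ordered by
inclusion.
\item $T_3$ consists of the non-constant elements of $Q^{\Z_p}$, with the
product order.
\end{enumerate}
Let $T$ be their disjoint union, with all of $T_1$ below all of $T_2$, and all
of $T_2$ below all of $T_3$. The group $\Z_p$ acts on $T$ by shifting the
indices, and it fixes no element. A chain in $T$ has at most
$p(k-1)+(p-1)+s=M-1$ elements. Hence the order complex of $T$ is a free
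$\Z_p$-complex of dimension at most $M-2$.

For a face $U\in P$ let $I=\{i:|U_i|\geq k\}$. Send $U$ to itself if
$I=\emptyset$, to $I\in T_2$ if $\emptyset\neq I\neq\Z_p$, and to
\[
\big(\varphi(U_i,U_{i+1},\dots,U_{i+p-2})\big)_{i\in\Z_p}
\]
if $I=\Z_p$. By assumption the last element belongs to $T_3$. The resulting map
$P\to T$ is order-preserving and equivariant. Since the deleted join is
$(M-2)$-connected, this contradicts Dold's theorem.
\end{proof}

\subsection{Orbits of solvable groups are forcible}\label{sec:solvable}

\begin{lemma}\label{lem:cycle}
Let $E$ be $\Gamma$-forcible, and let $\sigma\in\Gamma$ preserve $E$, in the
sense that $y\,E\,y'$ implies $\sigma y\,E\,\sigma y'$. Let $z\in Y$ and let
$p$ be a prime with $\sigma^pz\,E\,z$. Then the relation obtained from $E$ by
merging the classes of $z,\sigma z,\dots,\sigma^{p-1}z$ is $\Gamma$-forcible.
\end{lemma}

\begin{proof}
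Let $E_j$ be obtained from $E$ by merging the classes of
$z,\dots,\sigma^{j-1}z$, so that $E_1=E$. We assume that $E_j$ is forcible,
where $1\leq j<p$, and prove that $E_{j+1}$ is forcible.

Given $r$ and $\eps$, put $s=s(p,r^j)$ and choose $k\geq1$ so that $M=pk+s$
satisfies $s\leq\eps M/2$. Take $N$ from Lemma~\ref{lem:product} for $E_j$,
$M$, $r$ and $\eps/2$. For a coloring $f$ of $(Y^N)^M$ we obtain
$(\eps/2)$-templates $\lambda^1,\dots,\lambda^M$ such that
\[
g(y_1,\dots,y_M)=f\big(\lambda^1(y_1),\dots,\lambda^M(y_M)\big)
\]
depends only on the $E_j$-classes of the letters.

For pairwise disjoint $k$-sets $C_j,\dots,C_{p-1}\subseteq[M]$, let
$h(C_j,\dots,C_{p-1})$ be the value of $g$ on the word which has the letter
$\sigma^lz$ on $C_l$, for $j\leq l<p$, and the letter $z$ elsewhere. A
$(p-1)$-tuple of disjoint $k$-sets has $j$ intervals of $p-j$ consecutive
members. Color it by the list of the values of $h$ on these intervals.
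Lemma~\ref{lem:shift} gives pairwise disjoint $k$-sets $A_0,\dots,A_{p-1}$ for
which
\begin{equation}\label{eq:windows}
h(A_{j-a},\dots,A_{p-1-a})\ \text{ is the same for all } a=0,\dots,j .
\end{equation}
Define a template $\mu$ of length $M$ by $\mu_x(y)=\sigma^iy$ if $x\in A_i$,
and $\mu_x(y)=z$ for the remaining $s$ coordinates $x$.

If $y\,E\,y'$, then $\mu(y)$ and $\mu(y')$ are $E$-equivalent letter by letter,
so $g(\mu(y))=g(\mu(y'))$. Now let $0\leq a\leq j$. The word $\mu(\sigma^az)$
has the letter $\sigma^{a+i}z$ on $A_i$. If $a+i<j$, this letter is
$E_j$-equivalent to $z$. The same is true if $a+i\geq p$, because then it is
$E$-equivalent to $\sigma^{a+i-p}z$ and $a+i-p<j$. Therefore
\[
g(\mu(\sigma^az))=h(A_{j-a},\dots,A_{p-1-a}).
\]
By \eqref{eq:windows}, $g\circ\mu$ is constant on the classes of $E_{j+1}$. The
composition \eqref{eq:compose} is the required $\eps$-template.
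\end{proof}

\begin{prop}\label{prop:solvable}
If a finite solvable group $G$ acts on a finite set $Y$, then the partition of
$Y$ into $G$-orbits is $G$-forcible.
\end{prop}

\begin{proof}
We use induction on $|G|$, the trivial group being clear. Let $H$ be a normal
subgroup of prime index $p$, and let $\sigma\in G\setminus H$. The partition
into $H$-orbits is $H$-forcible, hence $G$-forcible, and $\sigma$ preserves it.
We have $\sigma^p\in H$, and the orbit $Gz$ is the union of the $H$-orbits of
$z,\sigma z,\dots,\sigma^{p-1}z$. Apply Lemma~\ref{lem:cycle} to one $G$-orbit
after another. This is allowed, since every intermediate relation is again
preserved by $\sigma$.
\end{proof}

\subsection{Ordered pairs lie in a solvable orbit}\label{sec:pairs}

An $S_t$-template $\lambda:X\to X^\Omega$ is called \emph{solvable} if there is
a solvable group of permutations of $\Omega$ such that all the words
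$\lambda(x)$, $x\in X$, lie in one orbit. Recall that if solvable groups $G$
and $H$ act on $\Omega$ and $J$, then the wreath product $G\wr H=G^J\rtimes H$
is solvable and acts on $J\times\Omega$. It acts by $G$ inside each block
$\{j\}\times\Omega$ separately, and it permutes the blocks by $H$.

\begin{prop}\label{prop:embedding}
For all $t\geq2$ and $\eps>0$ there is a solvable $\eps$-template
$X_t\to X_t^\Omega$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{There is a solvable template with at least one active
coordinate.}

We use induction on $t$. For $t=2$ take $(a,b)\mapsto((a,b),(b,a))$ and the
group which swaps the two coordinates. Let $t\geq3$, and let $\lambda$ be such
a template for $t-1$, with index set $\Omega$, group $G$ and image in the orbit
$Gu$. Since $S_{t-1}\subset S_t$ and $X_{t-1}\subset X_t$, the same formulas
define a template $\lambda:X_t\to X_t^\Omega$. Let $\sigma$ be the cycle
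$(1\,2\,\cdots\,t-1)$ and put
\[
\mu(x)=\big(\lambda(\sigma^ix)\big)_{i\in\Z_{t-1}},\qquad K=G\wr\Z_{t-1}.
\]
The words $\mu(x)$ with $x\in X_{t-1}$ lie in the $K$-orbit of
$u_0=(u,\dots,u)$. Since $\mu(\sigma x)$ is a cyclic shift of $\mu(x)$, the
words $\mu(t,b)$ with $b<t$ lie in one orbit $Ku_1$, and the words $\mu(a,t)$
with $a<t$ lie in one orbit $Ku_2$.

Choose a prime $q\geq t$ and identify $[t]$ with a subset of $\F_q$. For
$c\in[t]$ let $\tau_c\in S_t$ exchange $c$ and $t$ (so $\tau_t$ is the
identity). Let $\nu$ be the template with blocks indexed by $\F_q$, whose block
$c$ is $\mu(\tau_cx)$ if $c\in[t]$, and is the constant word $u_0$ otherwise.
In the word $\nu(a,b)$, block $a$ lies in $Ku_1$, block $b$ lies in $Ku_2$, and
all other blocks lie in $Ku_0$. The affine group $\mathrm{AGL}(1,q)$ is
solvable, and it is transitive on the ordered pairs of distinct points of
$\F_q$. Hence all the words $\nu(a,b)$ lie in one orbit of
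$K\wr\mathrm{AGL}(1,q)$. Clearly $\nu$ has an active coordinate.

\medskip
\textbf{Step 2.} \emph{The proportion of passive coordinates can be made
arbitrarily small.}

Fix a template $\nu$ from Step~1, with index set $\Omega_0$, group $G_0$ and
image in the orbit $G_0v$. Let $\theta>0$ be its proportion of active
coordinates. Since $S_t$ is transitive on $X$, for each $y\in X$ there is a
template $\Lambda^y:X\to X^{\Omega_0}$, with all coordinates active, such that
$\Lambda^y(y)=v$.

Let $\lambda$ be any solvable template, with index set $\Omega$, group $G$ and
proportion $\delta$ of passive coordinates. Define a template $\lambda'$ on
$(\Omega\times X)\times\Omega_0$ whose block $(\omega,y)$ is
\[
\lambda'_{(\omega,y)}(x)=
\begin{cases}
\nu(x), & \text{if $\lambda_\omega$ is the constant $y$},\\
\Lambda^y(\lambda_\omega(x)), & \text{otherwise}.
\end{cases}
\]
In the first case $\nu(x)\in G_0v$ and $v=\Lambda^y(\lambda_\omega(x))$. So, by
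acting with $G_0$ inside the blocks, we can carry $\lambda'(x)$ to the word
\[
\big(\Lambda^y(\lambda_\omega(x))\big)_{(\omega,y)\in\Omega\times X}.
\]
As $x$ varies, these words lie in one orbit of $G$, acting on $\Omega\times X$
through the first factor. Thus $\lambda'$ is solvable, with group $G_0\wr G$.

An active coordinate of $\lambda$ gives only active coordinates of $\lambda'$.
A passive one gives $|X|$ blocks, one of which is $\nu$. The proportion of
passive coordinates of $\lambda'$ is therefore $\delta(1-\theta/|X|)$. Starting
from $\lambda=\nu$ and repeating this operation, we get below $\eps$.
\end{proof}

\begin{cor}\label{cor:pairs}
Let $E_X$ be the equivalence relation on $L^2$ whose classes are $X$ and
singletons. Then $E_X$ is $S_t$-forcible.
\end{cor}

\begin{proof}
Given $r$ and $\eps$, take a solvable $(\eps/2)$-template
$\lambda:X\to X^\Omega$ with group $G$. Apply Proposition~\ref{prop:solvable}
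to the action of $G$ on $Y=X^\Omega$, and let $N$ be the length obtained for
$r$ and $\eps/2$. Restrict a given $r$-coloring $f$ of
$(L^2)^{[N]\times\Omega}$ to $Y^N$. There is a $G$-template $\kappa:Y\to Y^N$,
with at most $\eps N/2$ passive coordinates, such that $f\circ\kappa$ is
constant on $G$-orbits. So $f\circ\kappa\circ\lambda$ is constant on $X$.

Each of the $N$ blocks of $\kappa\circ\lambda$ is either constant, or a copy of
$\lambda$ with permuted coordinates. Hence $\kappa\circ\lambda$ is an
$S_t$-template in which the proportion of passive coordinates is at most
$\eps$. The formulas for its coordinates extend it from $X$ to $L^2$.
\end{proof}

\subsection{Construction of the frame}\label{sec:partite}

We now prove Theorem~\ref{thm:frame}. For a set $\mathcal P$ of pairs $i<j$ of
hosts, we show by induction on $|\mathcal P|$ that the theorem holds, for all
$\eps$, when the conclusion is required only for the pairs in $\mathcal P$. If
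$\mathcal P=\emptyset$, take $N=1$ and $\Phi_i(a)=a$.

Let $\mathcal P$ be obtained from $\mathcal P'$ by adding the pair $h<h'$. Let
$M$ be the length which works for $\mathcal P'$ and $\eps/2$. By
Corollary~\ref{cor:pairs} we may apply Lemma~\ref{lem:product} to $Y=L^2$ and
$E_X$, with $M$, $r$ and $\eps/2$. Let $N$ be the resulting length. We claim
that the length $MN$ works for $\mathcal P$ and $\eps$.

Let colorings $f_{ij}$ of $L^{MN}\times L^{MN}$ be given. Regard $f_{hh'}$ as a
coloring of $((L^2)^N)^M$, and let $\lambda^1,\dots,\lambda^M:L^2\to(L^2)^N$ be
the $(\eps/2)$-templates provided by Lemma~\ref{lem:product}. We turn each
$\lambda^x$ into an $(\eps/2)$-frame $\Psi^x$ of length $N$.
\begin{enumerate}
\item A coordinate where $\lambda^x$ acts by $\pi$ is active in $\Psi^x$, with
the same permutation $\pi$.
\item A coordinate where $\lambda^x$ is the constant $(c,c')$ is passive in
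$\Psi^x$. There the host $h$ has the letter $c$, the host $h'$ has the letter
$c'$, and all other hosts have $*$.
\end{enumerate}
Then $(\Psi^x_h(a),\Psi^x_{h'}(b))=\lambda^x(a,b)$ for all $a,b\in L$. For
$v\in L^M$ put
\[
\Psi_i(v)=\big(\Psi^1_i(v_1),\dots,\Psi^M_i(v_M)\big)\in L^{MN}.
\]
By the choice of the templates,
\begin{equation}\label{eq:insensitive}
\begin{array}{c}
f_{hh'}(\Psi_h(v),\Psi_{h'}(w))\ \text{ depends only on}\\
\text{the $E_X$-classes of the pairs } (v_x,w_x),\ x\in[M].
\end{array}
\end{equation}

Apply the induction hypothesis to the colorings
$(v,w)\mapsto f_{ij}(\Psi_i(v),\Psi_j(w))$ of $L^M\times L^M$, for the pairs in
$\mathcal P'$. It gives an $(\eps/2)$-frame $\Theta$ of length $M$. Define
$\Phi_i=\Psi_i\circ\Theta_i$.

Consider the coordinate $l$ in the block $x$. If $x$ is active in $\Theta$ and
$l$ is active in $\Psi^x$, then this coordinate is active in $\Phi$. If $l$ is
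passive in $\Psi^x$, it is passive in $\Phi$. If $l$ is active in $\Psi^x$ and
$x$ is passive in $\Theta$, it is also passive in $\Phi$, because permutations
fix $*$. So $\Phi$ is an $\eps$-frame.

The conclusion for the pairs in $\mathcal P'$ holds by the choice of $\Theta$.
For the pair $h<h'$, let $(a,b)$ range over $X$. The pair
$(\Theta_h(a)_x,\Theta_{h'}(b)_x)$ stays in $X$ if $x$ is active in $\Theta$,
and it is constant if $x$ is passive. In both cases its $E_X$-class does not
change. By \eqref{eq:insensitive}, neither does the color
$f_{hh'}(\Phi_h(a),\Phi_{h'}(b))$. \qed

\section{A general Ramsey type theorem for sets with empty intersection}
\label{sec:ramsey}

The strongest earlier result on the question of Holmsen, Hru\v{s}\'{a}k and
Rold\'{a}n-Pensado that we know of is the following.

\begin{thm}[Araujo \cite{Ara}]\label{thm:araujo}
If $k\geq2$ and $n\geq2k+1$, then every red/blue edge-coloring of the complete
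graph on $\binom{[n]}{k}$ has a monochromatic triangle $ABC$ with
$A\cap B\cap C=\emptyset$.
\end{thm}

Theorem~\ref{thm:frame} allows us to pass the ratio $k/n=1/2$ and to come
arbitrarily close to the bound given by counting.

\begin{thm}\label{thm:ramsey}
Let $2\leq m<t$, $r\geq1$ and $\eps>0$. There is $n_0$ such that the following
holds whenever $n\geq n_0$ and $1\leq k\leq(m/t-\eps)n$. Every edge-coloring of
the complete graph on $\binom{[n]}{k}$ with $r$ colors has a monochromatic
clique $A_1,\dots,A_t$ such that no element of $[n]$ belongs to more than $m$
of the sets $A_a$.

In particular, if $k\leq(1-1/t-\eps)n$, there is a monochromatic clique with
$A_1\cap\dots\cap A_t=\emptyset$.
\end{thm}

\begin{proof}
We may assume that $\eps<m/t$. By Ramsey's theorem there is $R$ such that every
$r$-coloring of the edges of $K_R$ has a monochromatic $K_t$. Take $N$ from
Theorem~\ref{thm:frame} for $t$, $R$, $r$ and $\eps$. Let $n$ be large and put
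$d=\lfloor(n-R)/(tN)\rfloor$. Inside $[n]$ choose $R$ elements $e_1,\dots,e_R$,
called markers, and a copy of $[N]\times[t]\times[d]$ which contains no marker.

For $a\in[t]$ let $I(a)=\{a,a+1,\dots,a+m-1\}\subset[t]$, with addition modulo
$t$, and let $I(*)=\emptyset$. Each element of $[t]$ lies in exactly $m$ of the
sets $I(1),\dots,I(t)$. To a word $w\in L^N$ we associate the set
\[
S(w)=\bigcup_{x\in[N]}\{x\}\times I(w_x)\times[d].
\]
For every host $i$ and every word $w$ fix a $k$-set $V_i(w)\subset[n]$ which
contains $e_i$ and no other marker. This is possible since $k\leq n-R$ for
large $n$. If $|S(w)|\geq k-1$, choose it inside $S(w)\cup\{e_i\}$. Sets which
belong to different hosts are distinct. So for $i<j$ we may define
$f_{ij}(v,w)$ to be the color of the edge joining $V_i(v)$ and $V_j(w)$.

Let $\Phi$ be the $\eps$-frame given by Theorem~\ref{thm:frame}. Color the pair
of hosts $i<j$ by the common value of $f_{ij}(\Phi_i(a),\Phi_j(b))$,
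$(a,b)\in X$. By the choice of $R$ there are hosts $i_1<\dots<i_t$ all of whose
pairs have the same color. Put
\[
w^a=\Phi_{i_a}(a),\qquad A_a=V_{i_a}(w^a),\qquad a=1,\dots,t.
\]
Then $A_1,\dots,A_t$ is a monochromatic clique.

The word $w^a$ has no blank at an active coordinate. Since $m/t<1$, for large
$n$ we get
\[
|S(w^a)|\geq(1-\eps)Nmd\geq(1-\eps)\frac mt(n-R-tN)
\geq\Big(\frac mt-\eps\Big)n\geq k .
\]
Hence $A_a\subseteq S(w^a)\cup\{e_{i_a}\}$. A marker lies in at most one of the
sets $A_a$. If $x$ is active, the letters $w^1_x,\dots,w^t_x$ are a permutation
of $[t]$, so a point of $\{x\}\times[t]\times[d]$ lies in exactly $m$ of the
sets $S(w^a)$. If $x$ is passive, at most two of these letters differ from $*$,
so such a point lies in at most $2\leq m$ of the sets. This proves the first
assertion, and the second is the case $m=t-1$.
\end{proof}

\begin{cor}\label{cor:HHR}
The question of Holmsen, Hru\v{s}\'{a}k and Rold\'{a}n-Pensado has a positive
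answer. For every $r$ and all sufficiently large $k$, every edge-coloring of
the complete graph on $\binom{[2k-1]}{k}$ with $r$ colors has a monochromatic
triangle $ABC$ with $A\cap B\cap C=\emptyset$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:ramsey} with $t=3$, $m=2$ and $\eps=1/10$. The condition
$k\leq\frac{17}{30}(2k-1)$ holds for $k\geq5$.
\end{proof}

\subsection{An example and a comparison}

Take $t=3$ and $r=2$, so that $R=6$. The direct use of Ramsey's theorem is to
give one set to each of six hosts, with no element in more than two of the
sets. This requires $k/n\leq1/3$. In the proof above each of the six hosts has
three sets, of density almost $2/3$, and it chooses among them only after the
monochromatic triangle of hosts is known. Theorem~\ref{thm:frame} says that
this choice does not affect the colors. In this case
Proposition~\ref{prop:embedding} is not needed, since $S_3$ is solvable and
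Corollary~\ref{cor:pairs} follows at once from Proposition~\ref{prop:solvable}.

\begin{rem}
For large $k$, Theorem~\ref{thm:ramsey} replaces the condition $n\geq2k+1$ of
Theorem~\ref{thm:araujo} by $n\geq(3/2+o(1))k$, for any fixed number of colors.
The number $n_0$ given by our proof is enormous. For small $k$,
Theorem~\ref{thm:araujo} is therefore not covered by our result.
\end{rem}

\section{Sharpness of the threshold}\label{sec:sharp}

Let $2\leq m<t$. Call $t$ subsets of $[n]$ \emph{$m$-thin} if no element
belongs to more than $m$ of them.

\begin{prop}\label{prop:sharp}
Let $2\leq m<t$ and $r\geq2$.
\begin{enumerate}
\item If $k>mn/t$, then no $t$ members of $\binom{[n]}{k}$ are $m$-thin.
\item If $k=mn/t$, then the complete graph on $\binom{[n]}{k}$ has a red/blue
edge-coloring with no monochromatic $m$-thin clique of size $t$.
\item Let $0<\alpha<1$ and $k=\lfloor\alpha n\rfloor$. The conclusion of
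Theorem~\ref{thm:ramsey} holds for all sufficiently large $n$ if and only if
$\alpha<m/t$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $A_1,\dots,A_t$ are $m$-thin, then $tk=\sum_a|A_a|\leq mn$.

(2) In this case every element lies in exactly $m$ sets of an $m$-thin clique.
Color an edge red if both of its endpoints contain the element $1$, and blue
otherwise. An $m$-thin clique has a red edge since $m\geq2$, and a blue edge
since $m<t$.

(3) For $\alpha<m/t$ apply Theorem~\ref{thm:ramsey}. For $\alpha>m/t$ apply
(1), and for $\alpha=m/t$ apply (2) to the multiples $n$ of $t$.
\end{proof}

Thus, for fixed $t\geq3$ and $r\geq2$, the least $n$ which forces a
monochromatic clique of $t$ sets of size $k$ with empty intersection is
\[
\Big(\frac{t}{t-1}+o(1)\Big)k\qquad\text{as } k\to\infty .
\]
We do not determine the order of magnitude of the error term.

\section*{Appendix. Deleted joins and Dold's theorem}

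The \emph{$p$-fold deleted join} of the simplex on $[M]$ is the simplicial
complex whose faces are the tuples $(U_i)_{i\in\Z_p}$ of pairwise disjoint
subsets of $[M]$, ordered by componentwise inclusion. It is the join of $M$
copies of a $p$-point space, and so it is $(M-2)$-connected
\cite[Chapter~6]{Mat}. The group $\Z_p$ acts on it by shifting the indices.

The \emph{order complex} of a finite poset has the chains as its faces. The
order complex of the poset of nonempty faces of a simplicial complex is its
barycentric subdivision. An equivariant order-preserving map of posets induces
an equivariant simplicial map of their order complexes. An automorphism of a
poset which fixes a chain fixes each of its elements. So if $p$ is prime and
$\Z_p$ fixes no element of a poset, then it acts freely on the order complex.

\medskip
The only topological theorem that we use is the following theorem of Dold
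\cite{Dold}, see also \cite[Section~6.2]{Mat}. \emph{Let $G$ be a nontrivial
finite group. There is no equivariant continuous map from an $n$-connected
$G$-space to a finite simplicial complex of dimension at most $n$ on which $G$
acts simplicially and freely.}

\begin{thebibliography}{99}

\bibitem{AFL} N.~Alon, P.~Frankl, L.~Lov\'{a}sz, The chromatic number of Kneser
hypergraphs, \emph{Trans. Amer. Math. Soc.} 298 (1986), 359--370.

\bibitem{Ara} I.~Araujo, Monochromatic triangles with empty intersection and
Kneser Ramsey numbers, arXiv:2609.27157.

\bibitem{Beh} N.~Behague, Nearly all known Euclidean Ramsey sets are
subsoluble, preprint, 2025.

\bibitem{Dold} A.~Dold, Simple proofs of some Borsuk--Ulam results,
\emph{Contemp. Math.} 19 (1983), 65--69.

\bibitem{HMPSZ} E.~Heath, G.~McCourt, A.~Parker, C.~Schwieder, S.~Zerbib,
Ramsey numbers in Kneser graphs, arXiv:2510.25734.

\bibitem{Kriz} I.~K\v{r}\'{\i}\v{z}, Permutation groups in Euclidean Ramsey
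theory, \emph{Proc. Amer. Math. Soc.} 112 (1991), 899--907.

\bibitem{LRW} I.~Leader, P.~A.~Russell, M.~Walters, Transitive sets in
Euclidean Ramsey theory, \emph{J. Combin. Theory Ser. A} 119 (2012), 382--396.

\bibitem{Lov} L.~Lov\'{a}sz, Kneser's conjecture, chromatic number, and
homotopy, \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Mat} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem},
Universitext, Springer, 2003.

\bibitem{NR} J.~Ne\v{s}et\v{r}il, V.~R\"{o}dl, Simple proof of the existence of
restricted Ramsey graphs by means of a partite construction,
\emph{Combinatorica} 1 (1981), 199--202.

\bibitem{Pal} D.~P\'{a}lv\"{o}lgyi, A nearcircumsphere-Ramsey theorem for
solvable transitive configurations, arXiv:2608.10865.

\bibitem{PR} S.~Poljak, V.~R\"{o}dl, On the arc-chromatic number of a digraph,
\emph{J. Combin. Theory Ser. B} 31 (1981), 190--198.

\end{thebibliography}

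\end{document}
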